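\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bB}{\mathbb{B}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\bW}{\mathbb{W}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\gex}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\begin{center}
{\Large\bf Euler Characteristic Bounds for the Local Percolation
Probabilities of Planar Grain Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The paper gives criteria by which the mean Euler characteristic of a
planar Boolean model decides whether its local percolation probabilities
tend to zero or to one. Let $\rho_0$ be the number density at which the
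mean Euler characteristic vanishes and $\rho_c$ the percolation threshold.
For congruent isotropic convex grains of any shape it is shown that
$\rho_c\geq\rho_0/2$. For equal discs it is shown that
$2/3<\rho_c/\rho_0<3\pi/5$. Equivalently, the critical mean degree of
Gilbert's disc model lies between $8/3$ and $7.54$. This improves both
Hall's bounds $2.184$ and $10.588$ of 1985 and the later lower bounds.
The proofs use integral geometry and need no computer.
\end{abstract}

\section{Introduction}

Transport in a porous medium depends on whether its pores are connected
over long distances, while the quantities most easily measured on an
image are the additive Minkowski functionals. Hilfer (2002) related the
two. He expressed the percolation indicator of a measurement cell through
powers of a matrix built from the Euler characteristics of all voxel
intersections. That relation requires the complete microstructure, and it
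gives no conclusion from a measured value of the Euler characteristic.
In this connection he pointed to the conjecture of Mecke and Wagner (1991)
that the zero of the mean Euler characteristic approximates the
percolation threshold.

The objective of this article is to obtain such conclusions, with explicit
constants, for Boolean grain models in the plane. The conjecture is
supported by numerical studies of lattice and continuum models
(Neher et al., 2008; Bobrowski and Skraba, 2020). On planar lattices there
are also exact identities between the Euler characteristic, cluster numbers
and wrapping probabilities (Sykes and Essam, 1964; Mertens and Ziff, 2016).

The basic continuum example is the model of equal discs (Gilbert, 1961).
Its threshold is usually quoted as the critical mean number $a_c$ of discs
overlapping a given disc. The Euler characteristic predicts $a_c\approx4$,
and Monte Carlo integration gives $4.508<a_c<4.515$ with $99.99\%$
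confidence (Balister et al., 2005). Much less has been proved.
Hall (1985) obtained $2.184<a_c<10.588$ by comparison with a branching
process and with the triangular lattice. Ziesche (2018) evaluated the same
branching bound as $2.196$. Kong and Yeh (2006) give the lower bound
$2.419$ and, from numerical integrals, an approximate lower bound $2.617$.
I know of no improvement of Hall's upper bound. Both ends of the interval
are improved below.

\section{The Percolation Problem for Grain Models}

Let $X$ be a Poisson process of density $\rho$ in the plane. At each point
of $X$ place an independent copy of a random convex body $\bG$ with
isotropic distribution and uniformly bounded size. The union of these
grains is the matrix $\bM$, and its complement is the pore space $\bP$.
The threshold $\rho_c$ is the infimum of the densities at which $\bM$ has
an unbounded component. Area, perimeter and Euler characteristic are
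denoted by $|\cdot|$, $U$ and $V_0$, and expectations by $\gex{\cdot}$.
The closed disc with centre $z$ and radius $r$ is $\bB(z,r)$.

Let $\mu(\phi;L)$ be the local porosity distribution in a square cell of
side $L$. Let $\lambda_x(\phi;L)$ be the probability that a cell of
porosity $\phi$ contains a pore path between its left and right faces.
Then
\begin{equation}
p_x(L)=\int_0^1\mu(\phi;L)\lambda_x(\phi;L)\dd\phi
\end{equation}
is the probability that a cell percolates. If $p_x$ tends to $0$ or $1$,
then $\lambda_x$ has the same limit in $\mu$-mean.

For congruent grains the porosity, the specific boundary length and the
Euler characteristic of $\bP$ per unit area are (Schneider and Weil, 2008)
\begin{equation}
\phi=e^{-\rho|\bG|},\qquad S=\rho\,U(\bG)\phi,\qquad
v_0=\rho\phi\Big(\frac{\rho}{\rho_0}-1\Big),\qquad
\rho_0=\frac{4\pi}{U(\bG)^2}.
\end{equation}
The dimensionless Euler characteristic
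\begin{equation}
\varepsilon=\frac{4\pi\phi\,v_0}{S^2}=1-\frac{\rho_0}{\rho}
\label{eps}
\end{equation}
can therefore be measured without identifying individual grains.

The main result concerns equal discs, for which $a_c=4\rho_c/\rho_0$.
\emph{Their threshold obeys}
\begin{equation}
\frac23<\frac{\rho_c}{\rho_0}<\frac{3\pi}{5},
\label{main}
\end{equation}
\emph{and there are constants $C,c>0$ such that for all $L$}
\begin{align}
1-p_x(L)&\leq Ce^{-cL}&&\text{if }\ \varepsilon\leq-\tfrac12,
\label{open}\\
p_x(L)&\leq Ce^{-cL}&&\text{if }\ \varepsilon\geq1-\tfrac{5}{3\pi}=0.469\ldots
\label{closed}
\end{align}
The second result holds for every grain distribution admitted above.
\emph{One has}
\begin{equation}
\rho_c\geq\frac{2\pi}{\gex{U(\bG)^2}}.
\label{general}
\end{equation}
\emph{For congruent grains of any shape this reads $\rho_c\geq\rho_0/2$,
and $1-p_x(L)$ decays exponentially whenever $\varepsilon<-1$.}
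The values of $C$ and $c$ may change from line to line.

\section{Geometric Bounds}
\subsection{General Considerations}
\label{tools}

Four known results will be used. The first is the Mecke equation
(Last and Penrose, 2017). For $F\geq0$,
\begin{equation}
\Big\langle\sum F(z_1,\dots,z_n;X)\Big\rangle
=\rho^n\!\int\gex{F(z_1,\dots,z_n;X\cup\{z_1,\dots,z_n\})}\dd z_1\cdots\dd z_n,
\label{mecke}
\end{equation}
where the sum runs over $n$-tuples of distinct points of $X$. It holds
likewise for points marked with grains.

The second is the principal kinematic formula (Schneider and Weil, 2008).
For a finite union $\bA$ of convex bodies,
\begin{equation}
\int V_0(\bA\cap T\bG)\dd T=|\bA|+\frac{U(\bA)U(\bG)}{2\pi}+V_0(\bA)|\bG|.
\label{kin}
\end{equation}
Here $T$ runs over rigid motions, and the rotations have total weight one.

The third concerns the reach. A closed set $\bA$ has reach at least $b$ if
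every point at distance less than $b$ from it has a unique nearest point
in it. By Boissonnat et al.\ (2019, Theorem 1) this is equivalent to
\begin{equation}
d_\bA(p,q)\leq2b\arcsin\frac{|p-q|}{2b}
\qquad\text{for all }p,q\in\bA\text{ with }|p-q|<2b,
\label{reach}
\end{equation}
where $d_\bA$ is the length of a shortest path within $\bA$. Steiner's
formula is valid up to the reach (Federer, 1959). In particular, if a
simple arc of length $\ell$ has reach at least $b$, then its open
$b$-neighbourhood has area $2b\ell+\pi b^2$.

The fourth is sharpness of the transition. For bounded grains and
$\rho<\rho_c$ the diameter of the cluster of a typical grain has an
exponential tail (Ziesche, 2018, Theorem 3.1).

The lower bounds are derived in a finite sample. Keep only the points of
$X$ in a large disc $\bS$, add the seed grain $\bB(0,1)$, and let $\bC$ be
the component of the matrix that contains the seed. All expectations below
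are then finite. The diameter of $\bC$ is at most half its outer
perimeter. Suppose the mean of that perimeter is bounded uniformly in
$\bS$. By monotone convergence the cluster of the seed in the infinite
medium is then almost surely bounded, and hence $\rho\leq\rho_c$.

\subsection{Convex Grains}

Let $\widehat\bC$ be $\bC$ with its holes filled. Almost surely no two
grains merely touch, and $\widehat\bC$ is a finite union of convex bodies
with $V_0=1$. Its intersection with a convex body has no holes. This
intersection therefore has $V_0\geq1$ unless it is empty.

Fix $y\in\partial\bG$. The motions that carry $y$ into the interior of
$\widehat\bC$ have measure $|\widehat\bC|$, and for all of them $T\bG$
meets $\widehat\bC$. Subtracting them in \eqref{kin} gives
\begin{equation}
\int\mathbf 1\{T\bG\cap\widehat\bC\neq\emptyset,\
Ty\notin\operatorname{int}\widehat\bC\}\dd T
\leq|\bG|+\frac{U(\bG)U(\widehat\bC)}{2\pi}.
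\label{hit}
\end{equation}
Consider a grain, other than the seed, that contributes a point to
$\partial\widehat\bC$. This grain meets the filled cluster formed without
it, and the point is not interior to that filled cluster. Apply
\eqref{mecke} and integrate \eqref{hit} over $y\in\partial\bG$. The
result is
\begin{equation}
\langle U(\widehat\bC)\rangle\leq2\pi+\rho\gex{U(\bG)|\bG|}
+\frac{\rho\gex{U(\bG)^2}}{2\pi}\langle U(\widehat\bC)\rangle .
\end{equation}
For $\rho\gex{U(\bG)^2}<2\pi$ this bounds $\langle U(\widehat\bC)\rangle$
uniformly in $\bS$, which proves \eqref{general}.

\subsection{Corners of a Cluster of Discs}

From here on the grains are unit discs, so that $\rho_0=1/\pi$. Let $\bH$
be the union of the discs of radius $2$ around the centres of $\bC$.
An additional unit disc meets $\bC$ exactly when its centre lies in $\bH$.

A corner of a union of discs is a boundary point that lies on two of the
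circles. If their centres have distance $d$, put
\begin{equation}
\theta=2\arcsin(d/2)\quad(d\leq2),\qquad f=4\arcsin(d/4)\quad(d\leq4).
\end{equation}
The boundary of $\bC$ turns by $\theta$ at a corner, and that of $\bH$ by
$f/2$. The Gauss--Bonnet theorem gives
\begin{equation}
U(\bC)=\sum_{\text{corners of }\bC}\theta+2\pi V_0(\bC),\qquad
U(\bH)=\sum_{\text{corners of }\bH}f+4\pi V_0(\bH).
\label{gb}
\end{equation}
\emph{Both perimeters are controlled by the corners of $\bC$ alone:}
\begin{equation}
U(\bC)\leq2\pi+\sum_{\text{corners of }\bC}\theta,\qquad
U(\bH)\leq4\pi+\sum_{\text{corners of }\bC}f .
\label{corners}
\end{equation}

The first inequality holds because $V_0(\bC)=1-h$, where $h$ is the number
of holes. For the second consider the Delaunay triangulation of the $n$
centres of $\bC$, which are almost surely in general position. Let
$\cA_r$ consist of the simplices whose dual Voronoi faces meet the union
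of the discs of radius $r$. This complex is homotopy equivalent to that
union. The corners of the union correspond to those sides of edges of
$\cA_r$ on which there is no triangle of $\cA_r$ (Edelsbrunner, 1995).
Hence the sum of $f$ over these corners plus $4\pi V_0(\cA_r)$ equals
\begin{equation}
\Psi(r)=4\pi n+\sum_{e\in\cA_r}\big(2f(e)-4\pi\big)
+\sum_{t\in\cA_r}\big(4\pi-f(\partial t)\big).
\end{equation}
Here $e$ runs over edges and $t$ over triangles, and $f(\partial t)$ is
the sum of $f$ over the three edges of $t$.

A triangle of $\cA_2$ has circumradius $R\leq2$. Let $\alpha_i$ be its
angles and $4a_i$ the values of $f$ on the opposite edges. Then
$\sin a_i=(R/2)\sin\alpha_i$ and $\cos a_i\geq|\cos\alpha_i|$, so that
\[
\sin(a_1+a_2)\geq(R/2)\sin(\alpha_1+\alpha_2)=\sin a_3 .
\]
Since all $a_i\leq\pi/2$, it follows that $a_3\leq a_1+a_2$. Thus
$2f(e)\leq f(\partial t)$ for every edge $e$ of $t$.

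Now form a graph whose nodes are the exterior face and the Delaunay
triangles not in $\cA_1$, and whose links are the Delaunay edges not in
$\cA_1$. It has $h+1$ components. Choose a rooted spanning tree in each,
with the exterior face as one of the roots. Pair every triangle that is
not a root with the edge leading to its parent. Different triangles
receive different edges, and the edge lies in $\cA_2$ whenever the
triangle does.

In $\Psi(2)-\Psi(1)$ a pair contributes $2f(e)-f(\partial t)\leq0$.
Each remaining edge contributes $2f(e)-4\pi\leq0$. There are at most $h$
remaining triangles, and each contributes at most $4\pi$. Therefore
$U(\bH)=\Psi(2)\leq\Psi(1)+4\pi h$, which is the second inequality in
\eqref{corners}.

\subsection{Mean Corner Sums}
\label{mean}

Put $\beta=9/(5\pi)$ and $g=\theta+\beta f$, regarded as a function of
$\theta\in[0,\pi]$. Convexity gives $f\leq\pi d/3$ for $d\leq2$.
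With $\sin\theta\dd\theta=d\dd d$ one finds
\begin{equation}
g\leq\bar g:=\theta+\tfrac35d,\qquad
I:=\int_0^\pi g\sin\theta\dd\theta
=\pi+\beta\Big(4\sqrt3-\frac{4\pi}{3}\Big).
\end{equation}
The seed carries at most $8\pi\rho$ corners on average. For any other
corner $y$, let $\omega,\omega'$ be the polar angles of the two centres
$z,z'$ as seen from $y$. They enclose the angle $\theta$, and
$\dd z\dd z'=\sin\theta\dd y\dd\omega\dd\omega'$. Two overlapping discs
added to the sample join the cluster exactly when at least one of their
centres lies in $\bH$. So \eqref{mecke} and \eqref{corners} give
\begin{multline}
\gex{U(\bC)}+\beta\gex{U(\bH)}\leq C+\frac{\rho^2}{2}
\int_{z,z'\in\bS}g\sin\theta\\
\times\Prob\big\{y\text{ uncovered},\ \{z,z'\}\cap\bH\neq\emptyset\big\}
\dd y\dd\omega\dd\omega' .
\label{two}
\end{multline}
Let $\bE=\bS\setminus\bH$. Split the last term of \eqref{two} into a part
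$J_1$ with $z'\in\bH$ and a part $J_2$ with $z\in\bH$ and $z'\in\bE$.

The Mecke equation for a single disc shows that
\[
\rho\int_{z'\in\bS}\Prob\{y\text{ uncovered},\ z'\in\bH\}\dd y\dd\omega'
\leq\gex{U(\bC)}.
\]
The integral of $g\sin\theta$ over $\omega$ is at most $2I$. Hence
\begin{equation}
J_1\leq\rho I\gex{U(\bC)}.
\label{J1}
\end{equation}

To bound $J_2$, condition on the centres of $\bC$. The remaining points
form a Poisson process on $\bE$. Thus $y$ is uncovered with conditional
probability at most $\exp(-\rho|\bB(y,1)\cap\bE|)$.

Travel from $z$ to $z'$ along the shorter arc of the unit circle around
$y$. Let $\xi\in\partial\bH$ be the last point in $\bH$, and let $s$ be
the arc length from $\xi$ to $z'$, so that $s\leq\theta\leq\pi$.
For almost every $y$ the circle meets $\partial\bH$ only transversally
and at smooth points.

Fix one of the two senses of rotation. Take polar coordinates at $\xi$
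with axis tangent to $\partial\bH$. Orient them so that the outward
directions have angles in $(0,\pi)$ and the arc bends towards smaller
angles. If the arc leaves $\xi$ in the direction $a\in(0,\pi)$, then $y$
lies in the direction $a-\pi/2$, and $\dd y=\sin a\dd\xi\dd a$ with
$\dd\xi$ the length element of $\partial\bH$. The point $z'=z'(a,s)$ has
radius $2\sin(s/2)$ and polar angle $a-s/2$.

The map $(a,s)\mapsto z'(a,s)$ is injective on $(0,\pi)^2$ and has area
element $\sin s\dd a\dd s$. The point $z'(a',s)$ lies in the disc
$\bB(y,1)$ belonging to $a$ whenever $0\leq a-a'\leq\pi-s$. Let
$\chi(a,s)$ be the indicator of $z'(a,s)\in\bE$. Then
\begin{equation}
|\bB(y,1)\cap\bE|\geq A(a):=\int_0^a\int_0^{\pi-a+a'}\chi(a',s)\sin s\dd s\dd a'.
\end{equation}
The integration over $\theta$ is described by
\begin{equation}
k(s)=\frac1\kappa\int_s^\pi\bar g\sin\theta\dd\theta,\qquad
\kappa=\int_0^\pi\theta\,\bar g\sin\theta\dd\theta
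=\pi^2-4+\frac{8\pi}{5}-\frac{32}{15}<8.763,
\end{equation}
where $\int_0^\pi k\dd s=1$. Adding the two senses of rotation gives
\begin{equation}
J_2\leq\rho^2\kappa\,Q\gex{U(\bH)},\qquad
Q=\sup_{0\leq\chi\leq1}\int_0^\pi\!\!\int_0^\pi
\sin a\;k(s)\chi(a,s)\,e^{-\rho A(a)}\dd s\dd a .
\label{J2}
\end{equation}
The next subsection shows that
\begin{equation}
Q<1.4505\qquad\text{for all }\rho\geq\frac{2}{3\pi}.
\label{Q}
\end{equation}

Equations \eqref{two}, \eqref{J1} and \eqref{J2} combine to
\begin{equation}
(1-\rho I)\gex{U(\bC)}+(\beta-1.4505\,\kappa\rho^2)\gex{U(\bH)}\leq C .
\end{equation}
At $\rho=2/(3\pi)$ one has $\rho I<0.9998$ and
$1.4505\,\kappa\rho^2<0.5724$, whereas $\beta>0.5729$. Both coefficients
are positive, and they remain so for slightly larger $\rho$. By
Section~\ref{tools} it follows that $\rho_c>2/(3\pi)$, which is the lower
bound in \eqref{main}.

\subsection{Screening of Corners}

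Inequality \eqref{Q} expresses a competition. A large set $\bE$ offers
many positions for $z'$, but it also contains many discs that cover the
corner.

Put $\gamma=0.154$. Since $e^{-2/3}<1-\gamma\pi$, convexity gives
$e^{-\rho A}\leq1-\gamma A$ for $0\leq A\leq\pi$. The largest possible
value of $A(a)$ is $a+\sin a\leq\pi$, attained for $\chi=1$. Define
\[
w(a)=1-\gamma(a+\sin a),\quad
\delta_1(a)=\int_0^\pi k\,(1-\chi)\dd s,\quad
\delta_2(a)=a+\sin a-A(a).
\]
Then $w>0.604$ on $[0,\pi/2]$ and $w>0.516$ on $[0,\pi]$. Moreover
\[
e^{-\rho A}\int_0^\pi k\chi\dd s\leq(1-\delta_1)(w+\gamma\delta_2)
\leq w-w\delta_1+\gamma\delta_2 .
\]
Multiply by $\sin a$, integrate, and exchange the order of integration in
the last term. The result is linear in $1-\chi$, and therefore
\begin{equation}
Q\leq2-\frac{3\pi\gamma}{2}+\int_0^\pi\!\!\int_0^\pi D_+\dd s\dd a .
\label{QD}
\end{equation}
Here $D_+$ is the positive part of
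\[
D(a,s)=\gamma\sin s\int_a^{\min(\pi,\,a+\pi-s)}\sin a'\dd a'-w(a)k(s)\sin a .
\]

A lower bound for $k$ is needed. Write $x=\cos s$. First,
\[
\int_s^\pi\theta\sin\theta\dd\theta\geq(1+x)\Big(\frac\pi2+\frac{1-x}{2}\Big).
\]
Indeed the difference vanishes at $s=0$ and $s=\pi$, and its derivative
$(\pi/2-s-\cos s)\sin s$ changes sign once, from positive to negative.
Second, with $\sigma=2\sin(s/2)\leq2$,
\[
\int_s^\pi2\sin\frac\theta2\,\sin\theta\dd\theta=\frac{8-\sigma^3}{3}
=(1+x)\Big(\frac43+\frac{2\sigma^2}{3(2+\sigma)}\Big)
\geq(1+x)\Big(\frac43+\frac{1-x}{3}\Big).
\]
Together these give $\kappa k\geq(1+x)(\pi/2+1.5-0.7x)$, and hence
\begin{equation}
k(s)\geq(1+x)(0.35-0.08x).
\end{equation}

For $s<a$ it follows that
\[
\frac{D}{(1+x)\sin a}\leq\gamma\,\frac{\tan(s/2)}{\tan(a/2)}-w\,(0.35-0.08x)<0 .
\]
The last inequality is checked in three cases. For $a\leq\pi/2$ use
$0.604\cdot0.27>\gamma$. For $a>\pi/2$ and $s\geq\pi/3$ use
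$0.516\cdot0.31>\gamma$. For $a>\pi/2$ and $s<\pi/3$ use
$0.516\cdot0.27>\gamma/\sqrt3$.

For $s\geq a$ the inner integral in $D$ equals $\cos a+\cos(s-a)$.
Replace $w$ by $0.604$ and add a correction for $a>\pi/2$. This gives
\begin{equation}
D\leq(1+x)\big(P\cos a+N\sin a\big)
+0.088\cdot0.43\,(1+x)\sin a\;\mathbf 1\{a>\pi/2\},
\label{D}
\end{equation}
where $P=\gamma\sin s$ and
\[
N=\gamma(1-x)-0.604\,(0.35-0.08x)=-0.0574-0.10568\,x.
\]
The integral of the correction over $s\geq a$ is
$0.088\cdot0.43\,(1-\pi/4)<0.00813$.

For the first term in \eqref{D} use
\[
\int_0^\pi(P\cos a+N\sin a)_+\dd a=\sqrt{P^2+N^2}+N .
\]
Under the probability measure $(1+x)\dd s/\pi$ both $x$ and $x^2$ have mean
$1/2$. Hence $N$ has mean $-0.11024$, and $P^2+N^2$ has mean
$0.0268029\ldots<0.16372^2$. By the Cauchy--Schwarz inequality the first
term contributes at most $\pi(0.16372-0.11024)<0.16802$. Inserting this
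into \eqref{QD} yields
\[
Q<1.27430+0.16802+0.00813<1.4505,
\]
which proves \eqref{Q}.

\subsection{Walls and Reach}
\label{walls}

The upper bound is derived in the infinite medium. Call a segment $[z,z']$
with $z,z'\in X$ and $|z-z'|\leq2$ a wall. Single points of $X$ count as
walls. The union $\bW$ of all walls lies in $\bM$. Put
\begin{equation}
b=\frac{\sqrt3}{2},\qquad
\bF=\{y:\operatorname{dist}(y,\bW)\geq b\}.
\end{equation}
The distance between two disjoint segments is attained at an endpoint of
one of them. Therefore almost surely no two walls have distance exactly
$2b$.

\emph{If $p,q\in\bF$ and $[p,q]$ misses $\bW$, then $[p,q]$ meets no
segment $[u,u']$ with $u,u'\in\bW$ and $|u-u'|<2b$.}

Suppose that the two segments meet. Move $u$ and $u'$ continuously within
$\bW$. As long as $[u,u']$ avoids $p$ and $q$, the segments continue to
meet, because their crossing is transversal and interior to both.
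The points $p,q$ are certainly avoided while $|u-u'|<2b$.

First move $u,u'$ linearly to a closest pair of points of their two walls.
By convexity their distance stays below $2b$. It cannot become zero,
since $[p,q]$ misses $\bW$. The closest pair may thus be chosen with one
member, say $u$, in $X$. The other member $u'$ is not in $X$, for
otherwise $[u,u']$ would be a wall meeting $[p,q]$.

Let $z$ be the nearer endpoint of the wall through $u'$. The triangle
$uu'z$ has a right angle at $u'$, and its legs obey $|u-u'|<\sqrt3$ and
$|u'-z|\leq1$. Its hypotenuse $[u,z]$ is shorter than $2$ and is therefore
a wall. The altitude on the hypotenuse is less than $\sqrt3/2=b$, so the
triangle contains neither $p$ nor $q$. Sliding $u'$ to $z$ now shows that
the wall $[u,z]$ meets $[p,q]$. This is a contradiction.

\emph{Almost surely $\bF$ has reach at least $b$.}

Suppose that a point $y$ at distance less than $b$ from $\bF$ has two
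nearest points $p\neq q$. Then $|p-q|<2b$, so $[p,q]$ misses $\bW$.
Measure angles at $p$ from the direction $q-p$, and put
$\alpha=\arccos(|p-q|/2b)$. The direction $y-p$ has an angle in
$(-\alpha,\alpha)$.

Call $u\in\bW$ active if $|u-p|=b$. The number of active points is finite,
and it is positive because $p\in\partial\bF$. Since $|u-q|\geq b$, no
active point has an angle in $(-\alpha,\alpha)$. Consider the largest open
sector at $p$ that contains $q$ and no active point. It also contains $y$.
There are three cases.

If the opening of the sector exceeds $\pi$, some direction makes an acute
angle with $y-p$ and an obtuse angle with $u-p$ for all active $u$.
A small step from $p$ in that direction stays in $\bF$ and approaches $y$,
which is impossible. If the opening equals $\pi$, two active points are
antipodal. Their walls then have distance exactly $2b$, which was
excluded. If the opening is less than $\pi$, the two active points that
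bound the sector have distance less than $2b$. The segment between them
cuts the ray from $p$ through $q$ at distance at most
$b\cos\alpha=|p-q|/2$ from $p$. This contradicts the preceding statement.

\subsection{Shortest Paths}

Two points in the same component of $\bF$ are joined by a shortest path
$\Gamma$ in $\bF$. By \eqref{reach} it has no kinks. As is familiar from
motion planning for a disc (Chew, 1985), it consists of finitely many arcs
of radius $b$ around points $z_1,\dots,z_n\in X$ and of straight pieces
tangent to them. Let $\psi_i>0$ be the angle of the $i$-th maximal arc and
$t_i$ the length of the straight piece that follows it. Four properties
of $\Gamma$ are needed.

First, every subarc of $\Gamma$ is a shortest path in $\bF$. It inherits
\eqref{reach} and so has reach at least $b$. If its length is $\ell$, its
open $b$-neighbourhood has area at least $2b\ell$. This neighbourhood
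contains no point of $X$.

Second, the points $z_i$ are distinct. Suppose two maximal arcs lay on one
circle, and choose a point on each so that the two are not antipodal.
By \eqref{reach} the part of $\Gamma$ between them is no longer than the
minor arc joining them. That arc is the unique shortest connection outside
the open disc. It would therefore belong to $\Gamma$, contrary to
maximality.

Third, $\psi_i\leq\pi$, again by \eqref{reach}.

Fourth, $t_i>1$ if $z_i$ and $z_{i+1}$ lie on opposite sides of $\Gamma$.
In that case $[z_i,z_{i+1}]$ crosses $\Gamma$ and cannot be a wall, so
$t_i^2+4b^2>4$.

Let $q(R)$ be the probability that $\bF$ contains a path that starts in
$\bB(0,1)$ and ends at distance at least $R$ from its starting point.
\emph{For $\rho\geq3/5$, and also for slightly smaller $\rho$,}
\begin{equation}
q(R)\leq Ce^{-cR}.
\label{decay}
\end{equation}

On this event there is a shortest path of length exactly $R$ inside
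$\bB(0,R+1)$. Suppose it has a straight piece of length $R/4$. Then some
segment of length at least $R/4-1$, with endpoints in
$\frac12\mathbb Z^2\cap\bB(0,R+2)$, has no point of $X$ within distance
$b/2$. This has probability at most $CR^4e^{-\rho bR/4}$.

Otherwise, for large $R$, the subarc from the end of the first arc to the
beginning of the last arc has length
\[
\ell=\sum_{i=1}^{n-1}t_i+b\sum_{i=2}^{n-1}\psi_i\geq\frac R2-2\pi b .
\]
It is determined by $z_1,\dots,z_n$ and by the sides on which they lie.
The points are distinct, so \eqref{mecke} applies. The expected number of
such subarcs is at most
\begin{equation}
\sum_{n\geq2}\ \sum_{\text{sides}}\rho^n\int e^{-2b\rho\ell}\dd z_1\cdots\dd z_n .
\label{count}
\end{equation}
The integral runs over $z_1\in\bB(0,R+2)$ and over the configurations that
satisfy the above restrictions on $\psi_i$, $t_i$ and $\ell$.

Let $e_i$ be the direction of the $i$-th straight piece and $e_i^\perp$
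its normal. Then $z_{i+1}-z_i$ equals $t_ie_i$ for equal sides and
$t_ie_i\pm2be_i^\perp$ for opposite sides. In both cases
$\dd z_{i+1}=t_i\dd t_i\dd\psi_i$. For $i=1$ the polar angle of $e_1$
takes the place of $\psi_1$. For $0<\nu<2b\rho$ the expression
\eqref{count} is therefore at most
\[
CR^2e^{-(2b\rho-\nu)R/2}\sum_{n\geq2}m(\nu)^{n-2},
\]
where
\begin{align}
m(\nu)&=\rho\int_0^\pi e^{-\nu b\psi}\dd\psi
\left(\int_0^\infty te^{-\nu t}\dd t+\int_1^\infty te^{-\nu t}\dd t\right),\\
m(2b\rho)&=\frac{2}{9\rho^2}\big(1-e^{-3\pi\rho/2}\big)
\Big(1+(1+\sqrt3\rho)e^{-\sqrt3\rho}\Big).
\end{align}
At $\rho=3/5$ the last expression is smaller than
$0.9409\cdot1.7214/1.62<1$. By continuity $m(\nu)<1$ for $\rho$ near $3/5$
and $\nu$ slightly below $2b\rho$. This proves \eqref{decay} near
$\rho=3/5$. It extends to larger densities because adding points shrinks
$\bF$.

\subsection{Local Percolation Probabilities}

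Assume \eqref{decay}, and consider a rectangle with short side $R$ and
long side at most $4R$. It is crossed by $\bF$ in the short direction with
probability at most $CRe^{-cR}$. If there is no such crossing, the
complement of $\bF$ crosses it in the long direction.

A path in the complement of $\bF$ is accompanied by a chain of walls, each
within distance $b$ of the path, in which consecutive walls have distance
less than $2b$. Two such walls have endpoints at distance at most $2$.
If they intersect, take the endpoints nearest to the intersection. If they
do not, use the right triangle of Section~\ref{walls}. The chain is thus
linked by further walls into a connected subset of $\bM$ within distance
$4$ of the path.

Apply this to the rectangles $[0,2^{j+1}]\times[0,2^j]$ for even $j$ and
$[0,2^j]\times[0,2^{j+1}]$ for odd $j$. By the Borel--Cantelli lemma all
but finitely many are crossed in the long direction by the complement of
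$\bF$. Successive crossings intersect, so $\bM$ has an unbounded
component. Hence $\rho_c<3/5$, which completes \eqref{main}.

Apply it next to $[-L/4,L/4]\times[-L,L]$ with $L>16$. The resulting
subset of $\bM$ separates the left and right faces of the cell
$[-L/2,L/2]^2$. By \eqref{eps} this proves \eqref{closed}.

Finally let $\rho<\rho_c$, for arbitrary admissible grains. A cell with no
pore path from left to right is crossed from top to bottom by a matrix
cluster of diameter at least $L$. By sharpness and \eqref{mecke} this has
probability at most $CL^2e^{-cL}$. In view of \eqref{eps} this proves
\eqref{open} and the statement following \eqref{general}.

\section{Application Example}

Overlapping equal discs serve as model rocks in quasi two-dimensional flow
experiments (Scholz et al., 2012). For these media $\phi=e^{-\rho/\rho_0}$.
Equations \eqref{open} and \eqref{closed} show that large cells percolate
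with probability tending to one for $\phi\geq0.514$, and with probability
tending to zero for $\phi\leq0.151$. Table~\ref{tab} compares the resulting
bounds with earlier values.

\begin{table}[ht]
\centering
\caption{Critical mean degree $a_c$ and critical porosity
$\phi_c=e^{-a_c/4}$ for equal discs.}
\label{tab}
\begin{tabular}{lll}
 & $a_c$ & $\phi_c$\\ \hline
Hall (1985) & $2.184$ to $10.588$ & $0.070$ to $0.580$\\
Kong and Yeh (2006), closed form & $\geq2.419$ & $\leq0.547$\\
Kong and Yeh (2006), approximate & $\gtrsim2.617$ & $\lesssim0.520$\\
Equation \eqref{main} & $2.666$ to $7.540$ & $0.151$ to $0.514$\\ \hline
Zero of the Euler characteristic & $4$ & $0.368$\\
Monte Carlo (Balister et al., 2005) & $4.508$ to $4.515$ & $\approx0.324$
\end{tabular}
\end{table}

For discs with random bounded radii, \eqref{general} states that the grains
cannot percolate while they cover less than the fraction
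$1-e^{-1/2}\approx0.393$ of the plane, whatever the distribution of radii.
The existence of a positive constant of this kind goes back to
Gou\'er\'e (2008).

These results bound the error of the Mecke--Wagner estimate. For equal
discs it is correct within a factor of two, and the transition occurs at
$|\varepsilon|<1/2$. The sharper inequality $\rho_c\geq\rho_0$, which the
numerical values suggest, is not proved here. The arguments use planarity
and give no corresponding bounds in three dimensions.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small
\item Balister, P., Bollob\'as, B., and Walters, M. (2005). Continuum
percolation with steps in the square or the disc.
\emph{Random Structures Algorithms}, 26:392.
\item Bobrowski, O. and Skraba, P. (2020). Homological percolation and the
Euler characteristic. \emph{Phys. Rev. E}, 101:032304.
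\item Boissonnat, J.-D., Lieutier, A., and Wintraecken, M. (2019). The
reach, metric distortion, geodesic convexity and the variation of tangent
spaces. \emph{J. Appl. Comput. Topol.}, 3:29.
\item Chew, L.~P. (1985). Planning the shortest path for a disc in
$O(n^2\log n)$ time. \emph{Proc. 1st Symp. Computational Geometry}, p.~214.
\item Edelsbrunner, H. (1995). The union of balls and its dual shape.
\emph{Discrete Comput. Geom.}, 13:415.
\item Federer, H. (1959). Curvature measures.
\emph{Trans. Amer. Math. Soc.}, 93:418.
\item Gilbert, E.~N. (1961). Random plane networks.
\emph{J. Soc. Indust. Appl. Math.}, 9:533.
\item Gou\'er\'e, J.-B. (2008). Subcritical regimes in the Poisson Boolean
model of continuum percolation. \emph{Ann. Probab.}, 36:1209.
\item Hall, P. (1985). On continuum percolation.
\emph{Ann. Probab.}, 13:1250.
\item Hilfer, R. (2002). Review on scale dependent characterization of the
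microstructure of porous media. \emph{Transp. Porous Media}, 46:373.
arXiv:cond-mat/0105458.
\item Kong, Z. and Yeh, E.~M. (2006). Analytical lower bounds on the
critical density in continuum percolation. arXiv:math/0610751.
\item Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson
Process}. Cambridge University Press.
\item Mecke, K.~R. and Wagner, H. (1991). Euler characteristic and related
measures for random geometric sets. \emph{J. Stat. Phys.}, 64:843.
\item Mertens, S. and Ziff, R.~M. (2016). Percolation in finite matching
lattices. \emph{Phys. Rev. E}, 94:062152.
\item Neher, R.~A., Mecke, K., and Wagner, H. (2008). Topological
estimation of percolation thresholds. \emph{J. Stat. Mech.}, P01011.
\item Schneider, R. and Weil, W. (2008). \emph{Stochastic and Integral
Geometry}. Springer.
\item Scholz, C. et al. (2012). Permeability of porous materials
determined from the Euler characteristic.
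\emph{Phys. Rev. Lett.}, 109:264504.
\item Sykes, M.~F. and Essam, J.~W. (1964). Exact critical percolation
probabilities for site and bond problems in two dimensions.
\emph{J. Math. Phys.}, 5:1117.
\item Ziesche, S. (2018). Sharpness of the phase transition and lower
bounds for the critical intensity in continuum percolation on
$\mathbb R^d$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 54:866.
arXiv:1607.06211.
\end{list}
\end{document}
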